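\documentclass[11pt,reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[Short weakly divisible forms]{Short weakly divisible forms and the number of $S_n$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct many binary forms whose discriminant has a square factor too large for Minkowski's theorem to supply. This improves Patil's lower bounds for the number of degree $n$ fields with Galois group $S_n$. With $\delta_n=10^{-5}(n+1)^{-4}$, we prove the following.
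\begin{itemize}
\item For $n\ge9$, the sum of $|D_K|^{-1/2}$ over such fields with $|D_K|\le X$ is
$\gg_n X^{\frac3{2n-4}+\delta_n}$.
\item For $n\ge12000$, the number of such fields with $|D_K|\le X$ is
$\gg_n X^{\frac12+\frac3{2n-4}+\delta_n}$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
Let $K$ run over the isomorphism classes of degree $n$ number fields with Galois group $S_n$, and let $D_K$ be the discriminant. Put
\[
N(X,n)=\sum_{|D_K|\le X}1,\qquad N^*(X,n)=\sum_{|D_K|\le X}|D_K|^{-1/2}.
\]
\end{definition}

Malle's conjecture \cite{Ma} predicts $N(X,n)\sim c_nX$. This is a theorem of Davenport and Heilbronn \cite{DH} for $n=3$ and of Bhargava \cite{Bh} for $n=4,5$.

For general $n$, Ellenberg and Venkatesh \cite{EV} proved a lower bound with exponent $\frac12+\frac1{n^2}$. Bhargava, Shankar and Wang reached $\frac12+\frac1n$ with monic polynomials \cite{BSW1} and $\frac12+\frac1{n-1}$ with binary forms \cite{BSW2}. Patil \cite{P1} used \emph{weakly divisible} forms, whose rings are known in advance not to be maximal. He increased the last exponent by about $\frac1{5n^4}$ for odd $n$ and $\frac1{88n^9}$ for even $n$. In \cite{P2} he proved
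\[
N^*(X,n)\ge X^{\frac1{n-4/3}-o(1)}.
\]

We also use weakly divisible forms, and there are two problems to solve.

The first is to find small ones. The forms that are weakly divisible by $m$ at a given point make up a lattice of index $m^3$. Minkowski's theorem gives a form of height $\ll m^{3/(n+1)}$ in it. There are about $M^2$ such lattices with $m\asymp M$, and the resulting discriminants are $\ll M^{(4n-8)/(n+1)}$. Even if all these fields are distinct, the exponent obtained is only
\begin{equation}\label{alpha}
\alpha_n=\frac{n+1}{2n-4}=\frac12+\frac3{2n-4}.
\end{equation}
Longer vectors give smaller exponents. The same threshold $(n+1)/3$ appears in counts of polynomials with close roots \cite{BBG}.

To pass $\alpha_n$, we show that the expected proportion of these lattices contain a vector that is shorter than Minkowski's bound by a power of $m$. The lattices lie on a periodic orbit of $\SL_2(\R)$ of large volume. We apply to this orbit, with explicit exponents, the method of almost invariance of Einsiedler, Margulis and Venkatesh \cite{EMV}.

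The second problem is that many forms might define one field. In \cite{BSW2,P1,AGL} this is controlled through a squarefree sieve, but our family is far too thin for the tail estimates used there. We instead bound the number of pairs of forms with the same field, without any information on maximality.

Section 2 states the results. Section 3 sets up the lattices and Section 4 finds short vectors in them. Section 5 treats injectivity. Sections 6 and 7 prove Theorems \ref{T1} and \ref{T2}. The appendix contains a lemma needed for even $n$.

\section{Main theorems}

Put $\delta_n=10^{-5}(n+1)^{-4}$.

\begin{theorem}[Weighted count]\label{T1}
Let $n\ge9$. For all sufficiently large $X$,
\[
N^*(X,n)\gg_n X^{\frac3{2n-4}+\delta_n}.
\]
In particular, $N(X,n)\gg_n X^{\frac12+\frac3{2n-4}+\delta_n}$ for an unbounded set of $X$.
\end{theorem}

\begin{theorem}[Number-field count]\label{T2}
Let $n\ge12000$. For all sufficiently large $X$,
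\[
N(X,n)\gg_n X^{\frac12+\frac3{2n-4}+\delta_n}.
\]
\end{theorem}

The exponents in \cite{BSW2,P1} exceed $\frac12$ by $(1+o(1))/n$. Ours exceeds it by $(\frac32+o(1))/n$, and lies strictly above the limit \eqref{alpha} of Minkowski's theorem. For $n=9$, Theorem \ref{T1} raises the exponent $3/23=0.130\ldots$ of \cite{P2} to more than $3/14=0.214\ldots$.

\begin{remark}
These results fall well short of the conjectured bound $N(X,n)\gg X$. For $9\le n<12000$ we prove the unweighted bound only along a sequence, and for $n\le8$ we prove nothing. The constants $10^{-5}$ and $12000$ have not been optimized.
\end{remark}

\section{Lattices of weakly divisible forms}

From now on $n\ge9$ and $N=n+1$. Implied constants and $o(1)$ terms depend only on $n$.

Let $V$ be the space of real binary forms of degree $n$, let $V_\Z$ be the lattice of integral forms, and let $\Delta$ be the discriminant. Matrices act by $(hf)(x,y)=f((x,y)h)$. Put $G=\SL_2(\R)$ and $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

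Declare the vectors $e_i=c_0\binom ni^{1/2}x^{n-i}y^i$ orthonormal, with $c_0$ chosen so that $V_\Z$ has covolume $1$. The group $G$ preserves the bilinear form
\[
B(e_i,e_j)=(-1)^i\,\mathbf 1_{i+j=n},
\]
which is alternating for odd $n$ and symmetric for even $n$. Let $S$ be the identity component of its isometry group, and let $S_0=S\cap \mathrm O(V)$. Let $a_\tau\in S$ multiply $e_0$ by $e^\tau$ and $e_n$ by $e^{-\tau}$, and fix the other $e_i$.

Let $f\in V_\Z$ be primitive and irreducible, with root $\theta$. Put $K_f=\Q(\theta)$ and $R_f=\Z[\theta]\cap\Z[\theta^{-1}]$. We use the following facts from \cite{W}. The ring $R_f$ is an order of discriminant $\Delta(f)$ and depends only on the $\GL_2(\Z)$-class of $f$. It agrees with $\Z[\theta]$ at primes not dividing $f(1,0)$. Its ideal $(1,\theta)$ is invertible, of norm $1/|f(1,0)|$.

\begin{definition}
For squarefree $m$ and $\ell\in\PP^1(\Z/m)$, let $L_{m,\ell}$ be the set of $f\in V_\Z$ with
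\[
f(a,b)\equiv0\pmod{m^2},\qquad \nabla f(a,b)\equiv0\pmod m,
\]
where $(a,b)$ is any lift of $\ell$. Such $f$ are \emph{weakly divisible} by $m$ at $\ell$.
\end{definition}

The lattice $L_{m,\ell}$ has index $m^3$ and contains $m^2V_\Z$. For primitive irreducible $f\in L_{m,\ell}$, the ring $R_f$ has index $m$ in a larger order \cite[Theorem 4]{P1}. Hence $|D_{K_f}|\le|\Delta(f)|/m^2$.

Let $Q$ be the product of the primes $p\le n$ and two further primes. Fix a form $f_0$ that is irreducible modulo each $p\le n$, and is squarefree with factorization types $(n-1,1)$ and $(2,1,\dots,1)$ modulo the other two. Call $f$ \emph{admissible} if it is a unit multiple of $f_0$ modulo $Q$. An admissible form is irreducible with Galois group $S_n$. We always take $m$ squarefree and prime to $Q$.

\begin{definition}
Let $\X$ be the space of pairs $(\Lambda,\Sigma)$, where $\Lambda\subset V$ is a lattice of covolume $1$ and $\Sigma\in\Lambda/Q\Lambda$ is a coset of order $Q$. A vector of $\Lambda$ is \emph{admissible} if its coset is a unit multiple of $\Sigma$.
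\end{definition}

Let $\mathcal D$ be a fundamental domain for $G/\Gamma(Q)$ made of translates of the standard one for $\SL_2(\Z)$. Put $Y_m=\mathcal D\times\PP^1(\Z/m)$, and define $\pi:Y_m\to\X$ by
\[
\pi(h,\ell)=m^{-3/N}h\cdot\big(L_{m,\ell},\ \{f\in L_{m,\ell}:f\equiv f_0\bmod Q\}\big).
\]
Since $\Gamma(Q)$ is transitive on $\PP^1(\Z/m)$, we may identify $Y_m$ with $G/\Gamma_m$ for a congruence subgroup $\Gamma_m$ of index at least $m$. The map $\pi$ is then $G$-equivariant. We write $\mu_m$ for the invariant probability measure on $Y_m$, and also for its image on $\X$. We write $\lambda_1$ for the length of a shortest nonzero lattice vector.

\begin{lemma}\label{basic}
The following hold uniformly in $m$.
\begin{enumerate}
\item The fibres of $\pi$ have $O(1)$ elements.
\item $\mu_m(\lambda_1\le s)\ll s^{1/N^2}$.
\item If $\mu_m(F)=0$ and $T\ge1$, then $y\mapsto\int_0^TF(u_ty)\,dt$ has $L^2(\mu_m)$-norm $\ll T^{4/5}\|F\|_{C^1}$.
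\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $hL_{m,\ell'}=L_{m,\ell}$. Then $h$ acts rationally on $V$, so $h=\gamma/\sqrt t$ for a primitive integer matrix $\gamma$ of determinant $t$. We get $m^2\gamma V_\Z\subset t^{n/2}V_\Z$. As $\gamma V_\Z$ contains a primitive form, $t^n\mid m^4$. Thus $t=1$ and $h\in\SL_2(\Z)$. Finally, $L_{m,\ell}$ determines $\ell$.

(2) We use \cite[Theorem 5.2]{KM}. It shows that if every primitive sublattice of $u_t\Lambda$ has covolume at least $1$ for some $t\in[0,T]$, then $\lambda_1(u_t\Lambda)\le s$ for a proportion $\ll s^{1/N^2}$ of $t\in[0,T]$. Since $V$ is irreducible, for almost every $y$ no proper nonzero rational subspace is $u_t$-invariant. The hypothesis then holds for large $T$, and Birkhoff's theorem gives the claim.

(3) Selberg's $3/16$ theorem \cite{Se} and \cite{CHH} give $|\langle F\circ u_t,F\rangle|\ll(1+|t|)^{-2/5}\|F\|_{C^1}^2$. Expand the square.
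\end{proof}

Using (2), fix a compact set $\Omega\subset\X$ with $\mu_m(\Omega)\ge0.9$ for all $m$.

\section{Short weakly divisible forms}

In this section $m$ is large, $\mu=\mu_m$, and
\[
\eta=m^{-1/(240N^3)}.
\]

\subsection{Almost invariance}
For $F:\X\to\R$ put $\|F\|=\sup|F|+\sup|F(e^wx)-F(x)|/|w|$, where $w\in\mathfrak{sl}(V)$. The proof below adapts the first step of \cite{EMV}, which makes Ratner's drift argument effective.

\begin{proposition}\label{inv}
For $g$ in a fixed compact subset of $S$, we have $|\mu(F\circ g)-\mu(F)|\ll\eta\|F\|$.
\end{proposition}

\begin{proof}
As a $G$-module, $\mathfrak{sl}(V)=\mathfrak{sl}_2\oplus\mathfrak r$ with $\mathfrak r=\bigoplus_{j=2}^n\mathfrak r_j$, where $\mathfrak r_j$ is irreducible of dimension $2j+1$. Write $wF$ for the derivative of $F$ along $w$, and define a seminorm by
\[
\mathsf p(w)=\sup\{|\mu(wF)|:\|F\|_{C^2}\le1\}.
\]
Using a $\frac14$-net of its unit sphere, choose $O(1)$ functions $F_i$ with $\|F_i\|_{C^2}\le1$ such that $\mathsf p(w)\le2\max_i|\mu(wF_i)|$ for all $w$.

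Call $y\in Y_m$ \emph{generic} if
\[
\Big|\int_0^TF(u_ty)\,dt-T\mu(F)\Big|\le CT^{9/10}\qquad(T\ge1)
\]
whenever $F$ is an $F_i$, or the derivative of an $F_i$ along a member of a fixed basis of $\mathfrak{sl}(V)$. Apply Lemma \ref{basic}(3) and Chebyshev's inequality at the times $T=j^{10}$, $j\ge1$. This shows that the non-generic points have measure $O(C^{-2})$.

\emph{Two nearby generic points.} Let $\mathcal O$ be a fixed ball about $1$ in $G$. Let $Y'$ consist of the $y\in\pi^{-1}\Omega$ such that $hy$ is generic for at least $\frac34$ of all $h\in\mathcal O$. For a large constant $C$ we have $\mu(Y')\ge\frac12$.

Cover $\Omega$ by $O(\rho^{1-N^2})$ balls of radius $\rho=m^{-1/N^2}$. A subset of $Y'$ of measure $\gg1/(\rho m)$ maps into one ball. Fix $y$ in this subset. Every $y'$ in it satisfies $\pi(y')=h_0e^v\pi(y)$ with $h_0\in G$, $v\in\mathfrak r$ and $|h_0-1|,|v|\ll\rho$. By Lemma \ref{basic}(1), those with $v=0$ have measure $O(1/m)$. So we may choose $y'$ with $v\ne0$.

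For a set of $h\in\mathcal O$ of positive measure, both $hy$ and $hh_0^{-1}y'$ are generic. For almost every $h$, the vector $\Ad(h)v$ is not fixed by $u_t$. After renaming, we have generic $y,y'$ with
\[
\pi(y')=e^v\pi(y),\qquad v\in\mathfrak r,\qquad |v|\ll\rho,
\]
and $v(t)=\Ad(u_t)v$ is a nonconstant polynomial of degree at most $2n$.

\emph{Drift.} Put $\sigma=\eta^2$, and let $T>0$ be the first time at which $|v(T)|=\sigma$. Then $(1+T)^{2n}\gg\sigma/\rho$, so $T\ge m^{1/(3N^3)}=\sigma^{-40}$. On the interval $[T,T+T^{19/20}]$ we have $v(t)=v(T)+O(\sigma T^{-1/20})$, and hence
\[
F_i(u_ty')-F_i(u_ty)=(v(T)F_i)(u_ty)+O(\sigma^2).
\]
Average over this interval and use genericity. This gives $\mu(v(T)F_i)\ll\sigma^2$. So $w=v(T)/\sigma$ is a unit vector of $\mathfrak r$ with $\mathsf p(w)\ll\sigma$.

\emph{Generation.} Since $\mu$ is $G$-invariant, $\mathsf p(\Ad(h)w)\ll\sigma$ for bounded $h$. The $\mathfrak r_j$ are absolutely irreducible and pairwise non-isomorphic, so finitely many fixed operators $\Ad(h)$ span $\bigoplus_j\operatorname{End}(\mathfrak r_j)$. Therefore $\mathsf p\ll\sigma$ on the unit ball of some $\mathfrak r_j$. Integrating, we get
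\begin{equation}\label{C2}
|\mu(F\circ g)-\mu(F)|\ll\sigma\|F\|_{C^2}
\end{equation}
when $g$ is the exponential of a vector in the unit ball of $\mathfrak r_j$ or of $\mathfrak{sl}_2$. The bound persists for products of boundedly many such elements. It therefore holds on any fixed compact subset of the connected Lie group that they generate.

By Dynkin's classification (see \cite[Theorem 11.6]{Ka}), a subalgebra of $\mathfrak{sl}(V)$ properly containing $\mathfrak{sl}_2$ is $\mathfrak{sl}(V)$, the Lie algebra of $S$, or of type $G_2$ with $N=7$. Hence \eqref{C2} holds on compact subsets of $S$.

Finally, smooth a Lipschitz function $F$ at scale $\eta$. This changes it by $O(\eta\|F\|)$ and gives $C^2$-norm $O(\eta^{-1}\|F\|)$. Now apply \eqref{C2}.
\end{proof}

\subsection{Very short vectors are rare}
The next proof uses a height function in the manner of \cite{EMM}.

\begin{proposition}\label{rare}
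We have $\mu(\lambda_1\le s)\ll s^{N/8}+\eta\log m$.
\end{proposition}

\begin{proof}
Let $w$ be the unit Pl\"ucker vector of a subspace $W$ of dimension $i$, where $1\le i\le n$. We claim that for a large constant $\tau$,
\begin{equation}\label{contract}
\int_{S_0}|a_\tau kw|^{-N/(8i)}\,dk\le\frac1{2n}.
\end{equation}
We have $|a_\tau kw|\ge|kw\wedge e_n|=\operatorname{dist}(k^{-1}e_n,W)$. The orbit $S_0e_n$ is the unit sphere for odd $n$. For even $n$ it is a product of two spheres, of total dimension $N-2$. So this distance is at most $\delta$ with probability $\ll\min(\delta,\delta^{N-2-i})$. Using the first bound for $i\ge N/4$ and the second for $i<N/4$, we see that the integrands in \eqref{contract} are uniformly integrable.

Let $\Pi$ be the projection to the positive weight space of $a_\tau$ in $\bigwedge^iV$. The analytic function $k\mapsto\Pi(kw)$ is not identically zero. Otherwise the Iwasawa decomposition would give $\Pi(Sw)=0$. Then $a_\tau$, and hence $S$, would act trivially on the span of $Sw$, contradicting the irreducibility of $V$. Since $|a_\tau kw|\ge e^\tau|\Pi(kw)|$, the integrands tend to $0$ in measure as $\tau\to\infty$. This is uniform in $w$ by compactness, and \eqref{contract} follows.

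Put $Z=e^{3\tau N}$. For a sublattice $W\subset\Lambda$ of rank $i\ge1$ put
\[
\Phi_W=(Z^{i(N-i)}\covol W)^{-1/i},\qquad \Phi(\Lambda)=\max_W\Phi_W\asymp1/\lambda_1(\Lambda).
\]
In each rank at most one primitive $W$ has $\Phi_W\ge e^{-2\tau}\Phi(\Lambda)$. Indeed, for two such sublattices, the inequality
\[
\covol(W\cap W')\covol(W+W')\le\covol W\,\covol W'
\]
would give $Z^2\le e^{4\tau N}$. Only these sublattices can attain the maximum for $a_\tau k\Lambda$. So $\Psi=\Phi^{N/8}$ satisfies
\[
\int_{S_0}\Psi(a_\tau k\Lambda)\,dk\le\tfrac12\Psi(\Lambda)+1.
\]
Apply Proposition \ref{inv} to $\min(\Psi,T)$. By concavity,
\[
\mu\big(\min(\Psi,T)-\min(\Psi/2,T)\big)\ll1+\eta T.
\]
Hence $\mu(T/2\le\Psi\le T)\ll T^{-1}+\eta$. Sum this over dyadic $T$, and use Lemma \ref{basic}(2) for the set where $\lambda_1\le\eta^{N^2}$.
\end{proof}

\subsection{Short vectors exist}
The form $f_1=x^n+xy^{n-1}$ satisfies $B(f_1,f_1)=0$ and $\Delta(f_1)\ne0$. Fix a closed ball $U$ about $f_1$ on which $\Delta\ne0$.

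\begin{proposition}\label{short}
Let $\nu$ be the function on $\X$ that counts the primitive admissible vectors in $\eps U$. If $\eps\to0$ and $\eta\le\eps^{50N}$, then
\[
\mu\big(\min(\nu,\eps^{-160})\big)\ge\eps^{N+o(1)}.
\]
\end{proposition}

\begin{proof}
Put $r=\eps^{-80}$. Fix a Lipschitz function $0\le\varphi\le\mathbf 1_U$ that equals $1$ near $f_1$. Let $F$ be the sum of the $\lfloor r^2\rfloor$ largest values of $\varphi(v/\eps)$ over primitive admissible $v$. Then $F\le\min(\nu,r^2)$ and $\|F\|\ll r^2$.

Fix $g_1\in S$ with $g_1e_n=f_1$. Let $g=g_1a_\tau k$, with $\tau\in[0,2\log r]$ and $k\in S_0$ chosen uniformly at random. We have $\|F\circ g_1a_\tau\|\ll r^2e^{2\tau}$. Applying Proposition \ref{inv} in steps of bounded size gives
\begin{equation}\label{tele}
|\mu(F\circ g)-\mu(F)|\ll\eta r^6\le\eps^{2N}.
\end{equation}
The set $g^{-1}(\eps U)$ lies within $O(\eps)$ of a segment of length $O(\eps r^2)$. So for $x\in\Omega$ it contains fewer than $r^2$ lattice vectors, and $F(gx)$ is the full sum $\sum_v\varphi(gv/\eps)$.

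Let $c>0$ be a small constant and let $1\ll|v|\le r\log r$. Suppose $kv=\sum v_ie_i$ satisfies
\begin{equation}\label{target}
v_n>0,\qquad |v_i|\le c\eps\quad(0<i<n),\qquad |v_0|\le c\eps^2/|v|.
\end{equation}
Then $\varphi(gv/\eps)=1$ whenever $|\tau-\log(|v|/\eps)|\le c$.

If $n$ is odd, then $S_0$ is transitive on spheres, and \eqref{target} has probability $\gg(\eps/|v|)^N$. Every $x\in\Omega$ has a primitive admissible vector with $|v|\asymp1$. So the mean of $F(gx)$ over $g$ is at least $\eps^{N+o(1)}$.

If $n$ is even, suppose that $|B(v,v)|\le c^2\eps^2$. The group $S_0$ rotates the components of $v$ in the two eigenspaces of $B$ independently. With probability $\gg(\eps/|v|)^{N-2}$ they land within $c\eps/2$ of the rays through $e_n+e_0$ and $e_n-e_0$. Then \eqref{target} holds, because $B(v,v)=2v_0v_n+O(c^2\eps^2)$.

By Lemma \ref{app} in the appendix, for a set of $x\in\Omega$ of measure at least $\frac12$, the sum of $|v|^{2-N}$ over such $v\in\Sigma$ is at least $\eps^{2+o(1)}$. Each of these $v$ is a multiple of a primitive admissible vector obeying the same upper bounds. As $\sum_{j\ge1}j^{2-N}$ converges, the sum over primitive admissible vectors is also at least $\eps^{2+o(1)}$. So again the mean of $F(gx)$ is at least $\eps^{N+o(1)}$.

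In both cases \eqref{tele} completes the proof.
\end{proof}

\subsection{The family of forms}\label{family}
For large $M$ put
\[
\kappa=\frac1{12000N^4},\qquad \eps=M^{-\kappa},\qquad H=\eps M^{3/N}.
\]
Let $\mathcal M$ be a set of $M^{1-o(1)}$ squarefree integers $m$ with $M\le m\ll M$, all of whose prime factors exceed a fixed power of $M$. For these $m$ we have $\eta\le\eps^{50N}$.

A \emph{tuple} $(m,h,\ell,f)$ consists of $m\in\mathcal M$, a point $(h,\ell)\in Y_m$, and an admissible primitive vector $f$ of $L_{m,\ell}$ with $hf\in\eps m^{3/N}U$. For each $(m,h,\ell)$ we keep only the first $\lfloor\eps^{-160}\rfloor$ such $f$ in a fixed ordering of $V_\Z$. The \emph{mass} of a set of tuples is its measure, using Haar measure in $h$ and counting measure in $m,\ell,f$. By Proposition \ref{short},
\begin{equation}\label{mass}
\text{the total mass is at least }M^{2-o(1)}\eps^N.
\end{equation}
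This remains true if, for each $m$, we delete a subset of $Y_m$ of measure $O(\eps^{N+161})$. We delete the points with $\|h\|^2>\eps^{-18N}$, which have measure $O(\eps^{18N})$. Every remaining tuple satisfies
\begin{equation}\label{sizes}
|hf|\asymp H,\qquad |\Delta(f)|\asymp H^{2n-2},\qquad |f|\le H^{1+1/N}.
\end{equation}

\begin{lemma}\label{class}
A primitive form $f\in V_\Z$ occurs in tuples with only $O(1)$ pairs $(m,\ell)$. The tuples with $f$ in a given $\GL_2(\Z)$-class of primitive forms have mass $O(1)$.
\end{lemma}

\begin{proof}
Only $O(1)$ primes above a fixed power of $M$ divide $\Delta(f)$, and $f$ has at most $n$ roots modulo each. For the second claim, unfold the sum over the class. The set $\{h\in G:hU\cap U\ne\emptyset\}$ is compact, because the forms in $U$ have at least three distinct roots.
\end{proof}

Given a large $X$, choose $M$ so that $X=C_1H^{2n-2}/M^2$, with $C_1$ a large constant. Then $|\Delta(f)|/m^2\le X$ for every tuple. We have $X\le M^4$ and
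\[
X^{\alpha_n}\asymp M^2\eps^{N(n-1)/(n-2)}\le M^2\eps^{N+1}.
\]
Since $\kappa/8>\delta_n$, it follows that
\begin{equation}\label{final}
M^{2-o(1)}\eps^{N+1/2}\ge X^{\alpha_n+\kappa/8-o(1)}\ge X^{\alpha_n+\delta_n}.
\end{equation}

\section{Effective injectivity}

\subsection{Forms with the same order}
The first result rests on an arithmetic form of the Castelnuovo--Severi inequality.

\begin{proposition}\label{sameorder}
Let $f$ and $f'$ be primitive forms occurring in tuples, with $K_f=K_{f'}$. Suppose an order $O$ contains $R_{f'}$, and contains $R_f$ with prime index $m\asymp M$. Then $f'$ lies in one of $O(1)$ classes under $\GL_2(\Z)$ determined by $f$.
\end{proposition}

\begin{proof}
Let $\theta,\theta'$ be the roots, and let $h,h'$ come from the two tuples. By linear algebra, $\theta'=A_0(\theta,1)/A_1(\theta,1)$ for coprime integral binary forms $A_0,A_1$ of a degree $k$ with $1\le k\le n/2$. We may assume that their coefficients have no common factor.

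Give the forms of bidegree $(a,1)$ in $(x,y;x',y')$ the norm $F\mapsto|(h,h')F|$. Let $T$ be the norm of $E=A_1x'-A_0y'$. The resultant is invariant under $G\times G$, so
\[
1\le|\Res(A_0,A_1)|\ll T^{2k}.
\]

Take $a=n-k-1$, and evaluate integral forms of bidegree $(a,1)$ at $(\theta,1;\theta',1)$. Every form of degree $n-1\ge2k-1$ lies in the ideal $(A_0,A_1)$ over $\Q$, so the image has rank $n$. The kernel consists of the integral multiples of $E$. It has rank $n-2k$ and covolume $\asymp T^{n-2k}$.

Let $O'$ be any order containing $R_f$ and $R_{f'}$. The image lies in $(1,\theta)^a(1,\theta')O'$, so its covolume is
\[
\gg|\operatorname{disc}O'|^{1/2}\,|f(1,0)|^{-a}|f'(1,0)|^{-1}.
\]
By Hadamard's inequality, the product of the covolumes of the kernel and the image is
\[
\ll\prod_{i=1}^n|(\theta_i,1)h^{-1}|^a\,|(\theta'_i,1)h'^{-1}|,
\]
where $i$ indexes the embeddings of $K_f$. Also $|f(1,0)|\prod_i|(\theta_i,1)h^{-1}|\asymp|hf|\asymp H$, and likewise for $f'$. Therefore
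\begin{equation}\label{CS}
T^{n-2k}\,|\operatorname{disc}O'|^{1/2}\ll H^{n-k}.
\end{equation}

Suppose that $m\mid\Res(A_0,A_1)$. Then $T^{2k}\gg M$, and \eqref{CS} with $O'=O$ gives $H^{2k(k-1)}\ll M^{4k-n}$. Since $M^3=(H/\eps)^N$, this means
\[
H^{6k^2-(4n+10)k+n^2+n}\ll\eps^{-nN}\le H^{1/N}.
\]
The exponent on the left is at least $(2n^2-14n-25)/6$, which exceeds $1$ for $n\ge9$. This is a contradiction.

So $m\nmid\Res(A_0,A_1)$. Changing $f$ within its class, we may assume $R_f\otimes\Z_m=\Z_m[\theta]$. The elements $A_0(\theta,1)$ and $A_1(\theta,1)$ generate the unit ideal of this ring, which has at most $n<m$ maximal ideals. Hence $(A_1+cA_0)(\theta,1)$ is a unit for some $c\in\Z$, and $\theta'/(1+c\theta')\in\Z_m[\theta]$. Thus $R_{f'}\subset R_f$ at $m$. The same holds at other primes, where $R_f=O$.

Now \eqref{CS} with $O'=R_f$ gives $T^{n-2k}\ll H^{1-k}$. So $k=1$ and $T\ll1$. The roots are therefore related by an integer matrix of bounded determinant.
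\end{proof}

\subsection{Forms with the same field}
Following \cite{EV,LT}, we recover a pair of generators from the traces of monomials in them. Our generators are not integral, so we also record their $p$-adic expansions at the poles.

\begin{proposition}\label{pairs}
Let $n\ge12000$, and let $Z$ be large. Consider pairs of primitive admissible forms with $|f|,|f'|\le Z$, having roots $\theta,\theta'$ that generate the same field and are not $\PGL_2(\Q)$-equivalent. There are $O(Z^{n/2+800})$ such pairs.
\end{proposition}

\begin{proof}
Let $P_1,\dots,P_n\in\mathbb C^2$ be the conjugates of $(\theta,\theta')$, and let $(x,y)$ be the coordinates on $\mathbb C^2$. Call the pair \emph{special} if a nonzero rational polynomial of bidegree at most $(14,14)$ vanishes at $(\theta,\theta')$.

For a special pair, let $E\in\Z[x,y]$ be an irreducible such polynomial. It is unique up to sign by B\'ezout's theorem, and has height $Z^{O_n(1)}$ by Cramer's rule. Both its degrees are positive, and they are not both $1$. By symmetry we assume $b=\deg_yE\ge2$.

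\emph{Normalization.} Put $W=\Delta(f)$. For a special pair, multiply $W$ by $\Res(f,\operatorname{disc}_yE)$, regarding both arguments as binary forms. This resultant is nonzero because $\operatorname{disc}_yE$ has degree less than $n$.

The form $f$ has no root modulo any $p\le n$, and at most $n$ roots modulo other primes. Also $N^{\omega(W)}=Z^{o(1)}$, where $\omega$ counts prime factors. So inclusion--exclusion gives $N$ positive integers $u\le Z^{o(1)}$ with $f(u,1)$ prime to $W$. By Lagrange interpolation, one of them has $|f(u,1)|\ge Z^{-o(1)}|f|$. Replace $\theta$ by $1/(\theta-u)$, and then treat $\theta'$ similarly.

At the cost of a factor $Z^{o(1)}$ in the count, we may now assume the following. The leading coefficients $q,q'$ of $f,f'$ are at most $Z^{1+o(1)}$ in size. They satisfy $\gcd(q,W)=\gcd(q',q\Delta(f'))=1$. All $|P_i|$ are at most $Z^{o(1)}$.

\emph{Traces.} Let $p\mid q$. Then $\infty$ is a simple root of $f$ modulo $p$. So exactly one $p$-adic conjugate $(\theta_p,\theta'_p)$ is not integral. It is defined over $\Q_p$, with $v_p(\theta_p)=-v_p(q)$ and $\theta'_p\in\Z_p$. Hence
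\[
\Tr(\theta^i\theta'^l)\equiv\theta_p^i\theta_p'^{\,l}\pmod{\Z_p}.
\]
For $i\le j$, the right side is determined by $(1/\theta_p,\theta'_p)$ modulo $q^{j+1}$. The primes dividing $q'$ behave in the same way, and the traces have size $Z^{o(1)}$. So the list
\begin{equation}\label{traces}
\Tr(\theta^i\theta'^l)\qquad(0\le i\le j,\ 0\le l\le j')
\end{equation}
takes at most $Z^{2j+2j'+6+o(1)}$ values.

\emph{Pairs that are not special.} Some $225$ of the $P_i$ impose independent conditions on polynomials of bidegree $(14,14)$. Since the Galois group is $S_n$, any $225$ of them do. Put $a=14\lceil(n-1)/224\rceil$. Taking products, we find for each $i$ a polynomial $G_i$ of bidegree at most $(a,a)$ that is nonzero at $P_i$ and vanishes at the other points.

Take $j=j'=2a+1$, and view \eqref{traces} as a polynomial map on $(\mathbb C^2)^n$. Testing against $G_i^2\cdot(x-x(P_i))$ and $G_i^2\cdot(y-y(P_i))$ shows that its differential at $(P_1,\dots,P_n)$ is injective. By B\'ezout's theorem, each fibre has $O(1)$ isolated points. So the number of these pairs is
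\[
\ll Z^{8a+11}\le Z^{n/2+123}.
\]

\emph{Special pairs.} A nonzero integral combination of the $225$ elements $\theta^i\theta'^l$ with $i,l\le14$ has norm at least $|qq'|^{-14}$ in size. It therefore has a conjugate of size at least $Z^{-29/n}$. These elements span a space of dimension at most $224$, so the box principle gives a relation among them of height at most $Z^{30\cdot224/n}$. Since $E$ divides this relation, there are $O(Z^{126})$ choices for $E$. Fix one.

For $p\mid q$, the form $\operatorname{disc}_yE$ does not vanish at $\infty$ modulo $p$. By Hensel's lemma, $1/\theta_p$ determines $\theta'_p$, to the same precision, up to $14$ choices. Take
\[
j=\lfloor(n-1)/b\rfloor-42,\qquad j'=b-1.
\]
Then $q$, $q'$ and the list \eqref{traces} together take at most $Z^{j+31+o(1)}$ values.

By B\'ezout's theorem $E_y(P_i)\ne0$, so $x$ is a local coordinate on the curve $\mathcal C=\{E=0\}$ at each $P_i$. The rank of the differential of \eqref{traces} on $\mathcal C^n$ equals the rank of
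\[
F\longmapsto\big((F_xE_y-F_yE_x)(P_i)\big)_i
\]
on polynomials of bidegree at most $(j,b-1)$. The kernel is defined over $\Q$. For rational $F$ in it, $E$ divides $F_xE_y-F_yE_x$, since otherwise these two polynomials would have at most $b(j+42)<n$ common zeros. So $F$ is constant on each of the at most $b$ components of $\mathcal C$. These constants determine $F$, because $\deg_yF<b$. The rank is thus at least $bj\ge n-602$.

The elementary symmetric functions of the $x(P_i)$ are local coordinates on $\mathcal C^n$. Adjoining at most $602$ of them to \eqref{traces} makes the differential injective. Given $q$, each of them takes at most $Z^{1+o(1)}$ values. Since $j\le n/2$, the number of special pairs is
\[
\ll Z^{126+n/2+31+602+o(1)}.\qedhere
\]
\end{proof}

\section{Orders ordered by discriminant}

\begin{lemma}\label{orders}
In a field $K$ of degree $n$, at most $J^{1+o(1)}$ orders of index at most $J$ are maximal or monogenic at every prime. The bound is uniform in $K$.
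\end{lemma}

\begin{proof}
In a monogenic order over $\Z_p$, the non-generators are the zeros modulo $p$ of the index form, which has degree $\binom n2$. Their proportion is at most $\min\big(\binom n2/p,\,1-p^{-n}\big)$. The ring $O_K\otimes\Z_p$ is monogenic for $p>n$. So for every $p$ its non-generators have measure $O(1/p)$.

The generators of a monogenic suborder of index $p^j>1$ have measure $\gg p^{-j}$, and these sets are disjoint for different suborders. There are thus $O(p^{j-1})$ such suborders. The product $\prod_p\big(1+O(\sum_{j\ge1}p^{j-1-js})\big)$ converges for every $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As in \cite{P2}, we pass from orders to a weighted count of fields. Put
\[
\mathcal W=\sum_{|D_K|\le X}(X/|D_K|)^{1/2}=X^{1/2}N^*(X,n).
\]
In \S\ref{family}, let $\mathcal M$ be the set of primes in $(M,2M]$. The form $f$ of a tuple is primitive in $V_\Z$, since its content is a power of $m$ and $|f|=o(m)$. By \eqref{mass} and Lemma \ref{class}, at least $M^{2-o(1)}\eps^N$ classes of forms occur. Choose one tuple for each class. Let $O$ be the order that is maximal at $m$ and equals $R_f$ elsewhere. Its index over $R_f$ is a positive power of $m$.

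An admissible primitive form has a non-root in $\PP^1(\mathbb F_p)$ for every $p$, so $R_f$ is monogenic at every prime. By Lemma \ref{orders}, there are at most $X^{o(1)}\mathcal W$ possibilities for $O$. By Proposition \ref{sameorder}, each arises from $O(1)$ classes with $[O:R_f]=m$.

If $[O:R_f]\ge m^2$, then $|D_{K_f}|\le X/M^2$, so $K_f$ contributes at least $M$ to $\mathcal W$. A field of degree $n$ has $O_n(Z^2)$ elements of absolute Weil height at most $Z^{1/n}$ \cite{LM}. By \eqref{sizes}, each field therefore arises from $\ll H^{2+2/N}\le M$ forms. So there are $O(\mathcal W)$ classes of this kind.

Hence $\mathcal W\ge M^{2-o(1)}\eps^N$, and \eqref{final} gives the first assertion. The second follows by partial summation.
\end{proof}

\section{A lower bound for the number of number fields}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $d=300N^4$ and $P=M^{1/d}=\eps^{-40}$. In \S\ref{family}, let $\mathcal M$ be the set of products $p_1\cdots p_d$ of primes $p_i\in(2^{i-1}P,2^iP]$. We delete three sets of tuples, each of negligible mass compared with \eqref{mass}.

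\emph{First deletion.} Call $(m',h,\ell)$ \emph{good} if
\[
\lambda_1(hL_{m',\ell})\ge\eps^{16}m'^{3/N}.
\]
For $m'\ge M^{1/2}$, Proposition \ref{rare} shows that this fails on a set of measure $O(\eps^{2N})$. Reduction of $\ell$ carries $\mu_m$ to $\mu_{m'}$ when $m'\mid m$. Since $2N\ge N+161$, we may assume that $(m',h,\ell)$ is good for every divisor $m'\ge M^{1/2}$ of $m$.

Every remaining $f$ is primitive in $V_\Z$. Indeed, a prime $p$ dividing $f$ must divide $m$. Then $f/p\in L_{m/p,\ell}$ and
\[
|hf/p|\ll\eps P^{-1+3/N}(m/p)^{3/N},
\]
which contradicts goodness.

\emph{Second deletion.} Delete the tuples whose form belongs to a pair as in Proposition \ref{pairs} with $Z=H^{1+1/N}$. By Lemma \ref{class} their mass is $O(H^{n/2+801})$. This is negligible, as the bound in \eqref{mass} exceeds $H^{2N/3-1}$.

\emph{Third deletion.} Suppose that two remaining forms $f,f'$ define the same field. Then $\gamma f=cf'$ for a primitive integer matrix $\gamma$ and an integer $c$. Put $t=|\det\gamma|$. Then $c\mid t^n$, and comparing discriminants gives $|c|\asymp t^{n/2}$. Put
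\[
j=\lfloor n/30\rfloor\ge400,\qquad t_0=\eps^{-100/j}.
\]
We show that the tuples whose form $f$ has such a partner with $t\ge t_0$ have negligible mass.

By the Smith normal form, after a change of variables in $\GL_2(\Z)$ the content of $f(tx,y)$ is $|c|$. The change of variables can be chosen to depend only on the coset $\GL_2(\Z)\gamma$.

We first bound $t$. For $p\mid t$, normalize the valuation on $\overline\Q_p$ by $v(t)=1$. Factor $f$ into primitive linear forms $\xi_ix-\zeta_iy$, and put $z_i=\min(1,v(\zeta_i))$. Then $v(c)=\sum z_i$, and
\[
v(\Delta(f))\ge\sum_{i\ne i'}z_iz_{i'}\ge v(c)^2-v(c)\ge(n-1)v(c)-n^2/4.
\]
So $H^{2n-2}\gg t^{n(n-2)/4}$, and $t\le H^{10/n}$. The integer $T=t^j$ therefore satisfies
\[
\eps^{-100}\le T\le H^{1/3}.
\]

The coefficient of $x^iy^{n-i}$ in $f$ is divisible by $\gcd\big(T,\,c/\gcd(c,t^i)\big)$. These conditions define a lattice $\Lambda$ with $TV_\Z\subset\Lambda\subset V_\Z$. At $p\mid t$ its index has valuation
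\[
\sum_{i=0}^n\min\big(j,(v(c)-i)_+\big)=\sum_{i=0}^{j-1}(v(c)-i)_+\ge jv(c)-j^2/2.
\]
Thus $[V_\Z:\Lambda]\gg T^{(n-j)/2}$. For each $t$ there are $O(t^2)$ choices of the coset of $\gamma$ and of $c$, and hence $O(t^2)$ lattices $\Lambda$.

Let $s$ be the least integer with $\eps^{16}P^{3s/N}\ge H/T$. The bounds on $T$ give $d/2\le s\le d$. Put $m'=p_1\cdots p_s$ and $L=L_{m',\ell}$. By the minimality of $s$, the number of possible $L$ is
\[
\ll P^{2s}\le M^2\eps^{-10N-80}T^{-2N/3}.
\]
Fix $L$ and $h$ with $(m',h,\ell)$ good. Then $\lambda_1(hTL)\ge H$, so each coset of $TL$ contains $O(1)$ forms with $|hf|\ll H$. Also $[V_\Z:L+TV_\Z]\le t^3$. So the number of cosets of $TL$ in $L\cap\Lambda$ is at most $t^3T^N/[V_\Z:\Lambda]$. By Lemma \ref{class}, each form occurs with $O(1)$ pairs $(m,\ell)$.

The mass belonging to a given $t$ is therefore
\[
\ll M^2\eps^{-10N-80}\,t^5\,T^{N/3-(n-j)/2}\le M^2\eps^{-10N-80}\,t^{-2}\,T^{-n/8}.
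\]
As $T\ge\eps^{-100}$, the sum over $t\ge t_0$ is $O(M^2\eps^{N+1})$. Delete these tuples.

\emph{Conclusion.} Two remaining forms with the same field are related by a matrix with $t<t_0$. So each field comes from $\ll t_0^2\le\eps^{-1/2}$ classes of forms. By \eqref{mass} and Lemma \ref{class},
\[
N(X,n)\ge M^{2-o(1)}\eps^{N+1/2},
\]
and \eqref{final} completes the proof.
\end{proof}

\appendix
\section{Small values of the invariant quadratic form}

The next proof combines the linearization method of Dani and Margulis \cite{DM} with the form of the Davenport--Heilbronn method due to Bentkus and G\"otze \cite{BG}.

\begin{lemma}\label{app}
Let $n\ge10$ be even and fix $c>0$. Let $\eps$ be small, with $\eta\le\eps^{50N}$, and put $r=\eps^{-80}$. For a set of $(\Lambda,\Sigma)\in\Omega$ of $\mu_m$-measure at least $\frac12$,
\[
\#\{v\in\Sigma:|v|\le r\log r,\ |B(v,v)|\le c\eps^2\}\gg_c\eps^2r^{N-2}.
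\]
\end{lemma}

\begin{proof}
Put $R=\eps^{-8}$, so that $r=R^{10}$. Decompose each bilinear form on $V$ as $\beta=\beta_0B+\beta_\perp$, where $\beta_\perp$ lies in the $G$-invariant complement of $\R B$. Let $\mathcal B(\Lambda)$ be the set of primitive integral bilinear forms on $\Lambda$, up to sign, with $|\beta_0|\le R^3$. Call a point of $\Omega$ \emph{exceptional} if $|\beta_\perp|\le R^{-15}$ for some $\beta\in\mathcal B(\Lambda)$.

\emph{Exceptional points have measure $o(1)$.} The lattice $L_{m,(0:1)}$ contains $x^2y^{n-2}$ and $x^{n-2}y^2$. So on $\pi(Y_m)$, a nonzero integral multiple $\beta_0B$ has $|\beta_0|\gg m^{6/N}$, which is far larger than $R^3$. Hence $\beta_\perp\ne0$ for all $\beta\in\mathcal B(\Lambda)$.

Choose a point $x=(\Lambda,\Sigma)$ for which Birkhoff's theorem holds for the exceptional set, and for which every polynomial $u_t\beta_\perp$ with $\beta\in\mathcal B(\Lambda)$ is nonconstant. Almost every point qualifies. Put
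\[
J_\beta=\{t\in[0,T]:|u_t\beta_\perp|<R^{-4}\}.
\]
If $t\in J_\beta\cap J_{\beta'}$ and $u_tx\in\Omega$, then $u_t\beta\wedge u_t\beta'$ is an integral vector of size $O(1/R)$. It is therefore zero, and $\beta=\pm\beta'$.

Only finitely many $J_\beta$ contain $0$, so for large $T$ none equals $[0,T]$. Thus $|u_t\beta_\perp|$ has supremum $R^{-4}$ on each component $I$ of $J_\beta$. At an exceptional time in $I$ we must have $|u_t\beta_\perp|\le R^{-15}$. By Remez's inequality, such times form a proportion $O(R^{-11/(2n)})$ of $I$. Cover the exceptional times by these intervals with multiplicity at most two, and let $T\to\infty$. The claim follows.

Now fix a point of $\Omega$ that is not exceptional. In a bounded basis of $Q\Lambda$ we have $\Sigma=\Z^N+\xi$. The Gram matrix $A$ of $B$ satisfies $\|A\|,\|A^{-1}\|\ll1$. Put
\[
\Theta(t)=r^{-N}\sum_{v\in\Z^N+\xi}e^{-\pi|v|^2/r^2}e^{2\pi it\,v^{\mathsf T}Av}.
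\]

\emph{A product inequality.} In $\Theta(t)\Theta(t')$ substitute $a=v+v'$ and $b=v-v'$, and split into classes modulo $2$. The only term linking $a$ and $b$ is the phase $\frac12(t-t')a^{\mathsf T}Ab$. The Cauchy--Schwarz inequality and Poisson summation in $a$ give
\begin{equation}\label{prod}
|\Theta(t)\Theta(t')|^2\ll r^{-N}\mathcal N(t-t').
\end{equation}
Here $\mathcal N(t)$ is the number of points in the unit ball of the lattice
\[
\Lambda_t=\{(z/r,\ r(2tAz-z')):z,z'\in\Z^N\},
\]
and we have used that a Gaussian sum over a lattice is comparable to this number. Counting first $z'$ and then $z$ gives $\mathcal N(t)\ll(r|t|+1/(r|t|))^N$.

If $|\Theta(t)|,|\Theta(t')|\ge\lambda$, it follows that $|t-t'|\gg\lambda^{4/N}$ or $|t-t'|\ll r^{-2}\lambda^{-4/N}$. Hence, for $\lambda\le1$,
\begin{equation}\label{level}
\operatorname{meas}\{|t|\ll\eps^{-2}:|\Theta(t)|\ge\lambda\}\ll\eps^{-2}r^{-2}\lambda^{-8/N}.
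\end{equation}

\emph{Minor arcs.} We claim that $|\Theta(t)|\le1/R$ for $r^{-3/2}\le|t|\ll\eps^{-2}$. If not, \eqref{prod} with $t'=0$ gives $\mathcal N(t)\gg r^N/R^2$. The lattice $\Lambda_t$ is symplectic, so its successive minima satisfy $\lambda_N\ll1\ll\lambda_{N+1}$. They are all at least $1/r$, and we get $\prod_{i\le N}r\lambda_i\ll R^2$.

There are thus $N$ independent pairs $(z_i,z_i')$ with
\[
\prod_i\max(1,|z_i|)\ll R^2,\qquad |2tAz_i-z_i'|\ll R^2/r^2.
\]
The $z_i$ are themselves independent. Otherwise they would satisfy an integer relation with coefficients $O(R^2)$, and the same relation would hold for the $z_i'$.

Let $k=\det(z_1,\dots,z_N)$, so that $1\le|k|\ll R^2$. Multiplying by the adjugate matrix shows that $2ktA$ is within $O(R^{-16})$ of an integer matrix. That matrix is nonzero since $|t|\ge R^{-15}$, and it has size $O(R^{9/4})$. Our point is then exceptional, a contradiction.

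Since $N\ge11$, the claim and \eqref{level} give
\[
\int_{r^{-3/2}\le|t|\ll\eps^{-2}}|\Theta(t)|\,dt\ll\eps^{-2}r^{-2}R^{-3/11}=o(r^{-2}).
\]

\emph{Major arc.} For $|t|\le r^{-3/2}$, Poisson summation gives $\Theta(t)=I(r^2t)+O(r^{-N})$, where
\[
I(t)=\int_{\R^N}e^{-\pi|v|^2+2\pi it\,v^{\mathsf T}Av}\,dv\ll(1+|t|)^{-N/2}.
\]
The integral $\int_\R I$ is the density of $v^{\mathsf T}Av$ at $0$ for a Gaussian vector $v$. It is $\gg1$ because $A$ is indefinite.

Let $\psi(s)=(1-s^2)\big(\frac{\sin\pi s}{\pi s}\big)^4$. Then $\psi\le\mathbf 1_{[-1,1]}$, the transform $\widehat\psi$ is continuous and supported in $[-2,2]$, and $\widehat\psi(0)>0$. The two arc estimates give
\[
\sum_{v\in\Z^N+\xi}e^{-\pi|v|^2/r^2}\psi\Big(\frac{v^{\mathsf T}Av}{c\eps^2}\Big)
=c\eps^2r^N\int_\R\widehat\psi(c\eps^2t)\Theta(t)\,dt\gg\eps^2r^{N-2}.
\]
Vectors of length $\gg r\log r$ contribute $O(1)$ to the sum, and the lemma follows.
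\end{proof}

\end{document}
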